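\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[small]{titlesec}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}\Large
{\bf Optimal bounds on the maximal spanning time\\ for neighborhood growth on the Hamming plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In neighborhood growth, an empty site of the lattice becomes occupied once the numbers of occupied sites in its row and in its column form a pair outside a fixed Young diagram $\z$. Let $\mu(\z)$ be the longest finite time that a finite set can take to fill the lattice, and let $s$ be the side of the largest square in $\z$. We prove that $\lfloor s/9\rfloor\le\mu(\z)\le 4s^2+1$, and that both bounds are of optimal order. If $\z$ has $n$ rows, of any lengths, then $\mu(\z)\le n^2+O(n^{3/2})$, and the leading constant is the best possible. For bootstrap percolation with threshold $\theta$, we show that the maximal time is $\theta^2/4+O(\theta^{3/2})$.
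\end{abstract}

\section{Introduction}

Two sites of $\Z_+^2$ are adjacent in the {\em Hamming plane} when they share a row or a column. Gravner, Sivakoff and Slivken \cite{GSS} introduced a family of monotone dynamics on this graph, and Gravner, Paguyo and Slivken \cite{GPS} asked how slow these dynamics can be. We determine the order of the extreme cases, and in two settings the leading constant as well.

Our notation follows these two papers. Write $R_{a,b}=\{0,\dots,a-1\}\times\{0,\dots,b-1\}$. A {\em zero-set} $\z$ is a finite union of such rectangles, that is, a finite Young diagram. The {\em count} of a row or column in a set $A\subseteq\Z_+^2$ is the number of sites of $A$ on it. A site is {\em eligible} if the pair (count of its row, count of its column) is not in $\z$. The {\em neighborhood growth transformation} $\T$ adds all eligible sites to $A$, and $A_t=\T^t(A)$ is the set of sites {\em occupied} at time $t$. The set $A$ {\em spans} if $\bigcup_tA_t=\Z_+^2$, and its {\em spanning time} $\tau(\z,A)$ is the first $t$ with $A_t=\Z_+^2$. The {\em maximal spanning time} is
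\[
\mu(\z)=\sup\{\tau(\z,A): A\text{ is finite and spans}\}.
\]
Rectangular zero-sets give line percolation \cite{BBLN}. The triangle $\z_\theta=\{(i,j):i+j<\theta\}$ gives {\em threshold growth}, or bootstrap percolation, with threshold $\theta$. If sites are read as edges between rows and columns, threshold growth is a bipartite analogue of the Bondy--Chv\'atal closure \cite{BC}.

Maximal times for bootstrap percolation have been studied on the square grid \cite{BP}, on the hypercube \cite{Prz,Har}, and, with threshold $2$, on higher-dimensional Hamming graphs \cite{Zhu}. For graph bootstrap percolation, see \cite{BPRS,Mat,BKPS} and the survey \cite{FMS}. For neighborhood growth, let $s=s(\z)$ be the largest integer with $R_{s,s}\subseteq\z$. Theorems 1.1 and 1.4 of \cite{GPS} state that a nonempty $\z\subseteq R_{m,n}$ satisfies
\begin{equation}\label{old}
(s-1)^{1/2}\le\mu(\z)\le 2mn+5.
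\end{equation}
We know of no later improvement. Open problem 3 of \cite{GPS} asks whether $\mu(\z)$ is bounded by a constant times a power of $s$. Our first result answers this question.

\begin{theorem}\label{generalUB}
For any zero-set $\z$ and any $(a,b)\in\Z_+^2\setminus\z$,
\[
\mu(\z)\le 2(a^2+b^2)+1.
\]
In particular, $\mu(\z)\le 4s^2+1$, and $\mu(\z)\le2\min\{m,n\}^2+1$ whenever $\z\subseteq R_{m,n}$.
\end{theorem}

The next theorem gives the sharp form of the bound in terms of the shorter side of the bounding rectangle. Let $M(m,n)=\max\{\mu(\z):\z\subseteq R_{m,n}\}$. Throughout the paper, the constants in the $O$-notation are absolute.

\begin{theorem}\label{sharpUB}
For all $m\ge n\ge1$,
\[
n^2-O(n+n^3/m)\le M(m,n)\le n^2+O(n^{3/2}).
\]
Thus $M(m,n)\sim n^2$ whenever $n\to\infty$ and $m/n\to\infty$.
\end{theorem}

Open problem 1 of \cite{GPS} concerns threshold growth, for which the known bounds were $\theta+1\le\mu(\z_\theta)\le2\theta^2+5$. We solve it asymptotically.

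\begin{theorem}\label{threshold}
For all $\theta\ge6$,
\[
(\theta-4)^2/4\le\mu(\z_\theta)\le\theta^2/4+O(\theta^{3/2}).
\]
\end{theorem}

It follows that the exponent $2$ in Theorem \ref{generalUB} is optimal, and that $M(m,n)$ has order $\min\{m,n\}^2$ for all $m$ and $n$. It also follows that general initial sets can be much slower than the thin sets of \cite{GPS}, which span within $8s+2$ steps \cite[Theorem 1.3]{GPS}.

Our last result replaces the lower bound in \eqref{old} by a linear one. This order is also optimal, since $\mu(R_{s,s})\le2s$ \cite[Proposition 3.2]{GPS}.

\begin{theorem}\label{generalLB}
For any zero-set $\z$, $\mu(\z)\ge\lfloor s/9\rfloor$.
\end{theorem}

We do not determine the best constants in the two bounds in terms of $s$, nor the asymptotics of $M(m,n)$ for bounded $m/n$.

Section \ref{prelim} develops our two main tools: a way to track the dynamics by a single number, and a way to run it backwards. Section \ref{special} treats two families of zero-sets, and proves Theorem \ref{threshold} and the lower bound in Theorem \ref{sharpUB}. The general upper bounds are proved in Section \ref{upper}, and Theorem \ref{generalLB} in Section \ref{lower}. Section \ref{open} lists the questions that remain.

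\section{Preliminaries}\label{prelim}

\subsection{Notation and terminology}

The letters $u$ and $v$ denote a row and a column, and $uv$ is their common site. They are {\em joined} if $uv$ is occupied, and each {\em gains} the other when $uv$ becomes occupied. A {\em line} is a row or a column, and it is {\em covered} if all its sites are occupied. To raise the count of a line by {\em pendant} sites means to add sites to it, each on a perpendicular line that is used for nothing else.

Let $\rho(d)=\min\{r:(r,d)\notin\z\}$ be the length of row $d$ of $\z$. The {\em level} of a row with count $r$ is $\min\{d:r\ge\rho(d)\}$. Thus $uv$ is eligible exactly when the count of $v$ is at least the level of $u$.

Given an initial set $A$, let $r_t(u)$ and $c_t(v)$ be the counts in $A_t$; they may be infinite. Put
\[
H_t(d)=\{u:r_t(u)\ge\rho(d)\},\qquad h_t(d)=|H_t(d)|,\qquad H_{-1}(d)=\emptyset.
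\]
So $H_t(d)$ is the set of rows of level at most $d$, and it increases with both $t$ and $d$. Let $T=\inf\{t:A_{t+1}=A_t\}$. All our upper bounds are bounds on $T$, valid whether or not $A$ spans.

\subsection{The lowest active column}

A column is {\em active} at time $t$ if it contains a site of $A_{t+1}\setminus A_t$. For $0\le t<T$, let
\[
q_t=\min\{c_t(v):v\text{ is active at time }t\}.
\]
We use the following terms, for times at which all the quantities involved are defined.
\begin{itemize}
\item The time $t$ is a {\em descent} if $q_t<\infty$ and either $t=0$ or $q_t\le q_{t-1}$.
\item The time $t$ is an {\em ascent} if $q_t<q_{t+1}$.
\item The time $t$ {\em clears} $d\in\Z_+$ if $q_t,q_{t+1}\ge d$ and either $q_t=d$ or $q_{t-1}<d$.
\end{itemize}
In particular, an ascent $t$ clears $q_t$.

\begin{lemma}\label{basic}
The following hold for every $d\in\Z_+$.
\begin{enumerate}
\item\label{join} If $c_t(v)\ge d$, then $v$ is joined to all of $H_t(d)$ at time $t+1$, so $c_{t+1}(v)\ge h_t(d)$.
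\item\label{frozen} If $q_t,\dots,q_{t'}\ge d$, then each column $v$ active at one of these times has $c_t(v)\ge d$.
\item\label{asc} If $t$ is an ascent, then $q_{t+1}\ge h_t(q_t)$.
\item\label{desc} If $t$ is a descent and $q_t=d$, then $h_{t-1}(d)\le d$ and $H_t(d)\setminus H_{t-1}(d)\ne\emptyset$. Consequently, at most $d+1$ descents have $q_t=d$.
\end{enumerate}
For each descent $t$, fix a row in $H_t(q_t)\setminus H_{t-1}(q_t)$ and call it the {\em entering row}.
\begin{enumerate}\setcounter{enumi}{4}
\item\label{jump} If $q_{t-2},q_{t-1}\ge d>q_t$, then the entering row at $t$ is not in $H_{t-2}(d)$.
\item\label{clear} If two times $t<t'$ clear $d$, then $H_t(d)\ne H_{t'}(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property \eqref{join} restates the growth rule. Under the hypothesis of \eqref{frozen}, a column with count below $d$ is inactive and keeps its count, which proves \eqref{frozen}. Together, these two properties give \eqref{asc}.

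For \eqref{desc}, take a new site $uv\in A_{t+1}\setminus A_t$ with $c_t(v)=d$, so that $u\in H_t(d)$. The case $t=0$ is clear. If $t\ge1$, then $c_{t-1}(v)=d$ by \eqref{frozen}. Now \eqref{join} shows that $h_{t-1}(d)\le d$ and $u\notin H_{t-1}(d)$. Distinct descents with $q_t=d$ therefore have distinct values $h_{t-1}(d)\in[0,d]$.

For \eqref{jump}, the entering row $u$ gains a column $v$ between times $t-1$ and $t$. By \eqref{frozen}, $c_{t-2}(v)\ge d$. As $uv\notin A_{t-1}$, property \eqref{join} gives $u\notin H_{t-2}(d)$.

For \eqref{clear}, let $\sigma$ be the first time after $t$ with $q_\sigma\le d$. Then $\sigma\le t'$, and $\sigma$ is a descent whose entering row $u$ lies in $H_\sigma(d)$. If $q_\sigma=d$, then $u\notin H_{\sigma-1}(d)$. Otherwise $\sigma\ge t+2$, and $u\notin H_{\sigma-2}(d)$ by \eqref{jump}. In both cases $u\in H_{t'}(d)\setminus H_t(d)$.
\end{proof}

If $t$ clears $d$ and $h_t(d)<\infty$, we say that $t$ {\em owns} the pair $(d,h_t(d))$. By \eqref{clear}, no pair has two owners.

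\subsection{Running the dynamics backwards}

The {\em front} of a set $B$ is $\T(B)\setminus B$. We build slow sets by deleting sites that the dynamics must then restore in order. This idea also underlies the chain constructions of \cite{BPRS,Mat,BKPS}. In our setting it requires only bookkeeping of counts.

\begin{lemma}\label{back}
Let $B$ be a finite spanning set, and let $F$ be a nonempty finite set of sites disjoint from its front. Reduce the count of each line by the number of sites of $F$ on it. Suppose that, with the reduced counts, every site of $F$ is eligible and no site of the front of $B$ is. Then $F\subseteq B$, the front of $B\setminus F$ is $F$, and $\tau(\z,B\setminus F)=\tau(\z,B)+1$.
\end{lemma}

\begin{proof}
The sites of $F$ are eligible for $B$ and are not in its front, so they lie in $B$. Hence the reduced counts are those of $B\setminus F$. A site outside $B$ that is eligible for $B\setminus F$ would belong to the front of $B$, which is excluded. Thus $\T(B\setminus F)=B$.
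\end{proof}

\subsection{Perturbations of zero-sets}

Let $\z^{\leftarrow k}$ and $\z^{\downarrow k}$ be obtained from $\z$ by deleting its first $k$ columns and rows, respectively, and translating the rest to the origin. The next lemma comes from \cite[Lemma 2.8]{GPS}; we include the short proof.

\begin{lemma}\label{shift}
For all $k\ge0$, $\mu(\z)\ge\max\{\mu(\z^{\leftarrow k}),\mu(\z^{\downarrow k})\}$.
\end{lemma}

\begin{proof}
It suffices to treat $\z^{\leftarrow1}$. Take a finite set $A$ that spans for $\z^{\leftarrow1}$, and insert a new column with as many sites as $\z$ has rows. Under $\z$, this column is covered at time $1$. When it is covered, the other sites evolve according to $\z^{\leftarrow1}$. By monotonicity, the new set spans, and takes at least $\tau(\z^{\leftarrow1},A)$ steps to do so.
\end{proof}

\section{Special cases}\label{special}

We begin with threshold growth, and then turn to zero-sets whose boundary has a small constant slope.

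\begin{proof}[Proof of Theorem \ref{threshold}]
{\em Upper bound.} Let $E=\lceil\sqrt\theta\rceil$. Call a step {\em large} if during it some line becomes covered or gains at least $E$ sites. As in \cite{GPS}, few steps cover a line: once $\theta$ parallel lines are covered, the next step fills the plane, so there are at most $2\theta$ such steps.

Consider any other large step $t\to t+1$, and suppose that a column $v$ gains at least $E$ sites. All lines that grow in this step have count below $\theta$. Let $S$ be a set of $2\theta$ rows that maximizes $\sum_{u\in S}\min\{r_t(u),\theta\}$. Then $S$ either contains $H_t(c_t(v))$ or is contained in it. In both cases $v$ gains at least $E$ rows of $S$, so the maximum increases by at least $E$. This maximum never decreases and never exceeds $2\theta^2$. Together with the symmetric argument, this shows that there are $O(\theta^{3/2})$ large steps.

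Now consider the times $1\le t<T$ for which neither $t-1\to t$ nor $t\to t+1$ is large. For each of them choose a site $u_tv_t\in A_{t+1}\setminus A_t$, and let $(r,c)$ be its counts at time $t$. The site was not eligible at time $t-1$, so $\theta\le r+c<\theta+2E$. Fix $c$, and suppose that it occurs at times $t_1<\dots<t_k$. The columns $v_{t_i}$ are distinct, and all have count at least $c$ at time $t_k$. Hence $u_{t_k}$ is joined to all of them at time $t_k+1$, and $k<r_{t_k}(u_{t_k})+E<\theta-c+3E$. Summing, we get at most $\theta^2/8+O(\theta E)$ times with $c\ge\theta/2$. The same bound holds for the times with $r\ge\theta/2$, and the upper bound follows.

{\em Lower bound.} Let $B$ consist of the triangle $\z_{\theta-2}$, a row $u^*$ with two pendant sites, and a column $v^*$ with one pendant site. All the additional lines are placed outside $R_{\theta,\theta}$. The rows of the triangle have counts $1,\dots,\theta-2$, as do its columns. The front of $B$ is the single site in row $u^*$ and column $0$, with counts $(2,\theta-2)$.

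The set $B$ spans. Indeed, $u^*$ gains the columns of the triangle in order, reaches count $\theta$, and becomes covered. Then $v^*$ has count $2$ and does the same with the rows. With these two lines covered, the sites of $R_{\theta,\theta}$ become occupied in order of increasing $i+j$, and then the plane fills.

Suppose that the front is a single site $uv$ with counts $(p,\theta-p)$, and that another row $u'$ has count $p+2$. By Lemma \ref{back}, we may delete $u'v$. The new front is $u'v$, with counts $(p+1,\theta-p-1)$, and $u$ is left behind with count $p$. No column other than $v$ is affected. There is a symmetric move for columns.

We arrange these moves in {\em sweeps} $k=1,2,\dots$. For odd $k$, sweep $k$ raises the row count of the front from $k+1$ to $\theta-k-2$. For even $k$, it does the same with the column count. Each sweep thus ends where the next one begins. Sweep $k$ needs one parallel line outside the front with each count in $[k+3,\theta-k-1]$, and it leaves behind one with each count in $[k+1,\theta-k-3]$. The triangle supplies the first two sweeps, and sweep $k$ supplies sweep $k+2$. We continue as long as the length $\theta-2k-3$ of the sweep is positive. The total number of moves is $\lfloor(\theta-4)^2/4\rfloor$, and $\tau(\z_\theta,B)\ge1$.
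\end{proof}

\begin{proposition}\label{slope}
Let $W\ge1$ be an integer, and let $\z$ have $n$ rows, of lengths $\rho(d)=W(5n-d)$ for $0\le d<n$. Then
\[
\mu(\z)\ge\frac{W}{W+1}\,n^2-O(n).
\]
\end{proposition}

\begin{proof}
Assume that $n\ge8$. We first construct a spanning set $B$ in which the following lines have prescribed counts.
\begin{itemize}
\item There are $W$ columns of each count $2,\dots,n-3$, as well as $2Wn$ columns of count $n-2$ and $n$ columns of count $n-1$. One of the columns of count $n-2$ is called $v^*$.
\item For $2\le d\le n-1$, a row $u_d$ has count $\rho(d-1)-1$, and so has level $d$. One more row $u^*$ has count $\rho(n-3)-1$, and so has level $n-2$.
\end{itemize}
Join each of these rows to each of these columns whose prescribed count is at least the level of the row, except for the pair $u^*v^*$. A column with prescribed count $c$ receives at most $c$ sites, and a row receives at most $4Wn<\rho(n-1)$. We can therefore attain the prescribed counts with pendant sites. Finally, add $\rho(0)$ sites that are alone in their rows and columns. No row has level below $2$ and no column has count $n$, so the front of $B$ is $u^*v^*$.

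To see that $B$ spans, note that $u^*$ gains $v^*$ and reaches level $n-3$. At each level $d\ge2$ it gains the $W$ columns of initial count $d$, so it reaches level $1$. It then gains the columns of the $\rho(0)$ isolated sites. These columns gain $u_2,\dots,u_{n-1}$ in turn, reach count $n$, and become covered. After that, every row becomes covered.

Let $\ell_k=k+1+\lfloor k/W\rfloor$. We apply Lemma \ref{back} in rounds $k=1,2,\dots$, for as long as $\ell_k\le n-4$. At the start of a round, the front is a single site whose row has level $n-2$ and whose column $v$ has count $n-2$. The round has two parts.

(a) Delete the sites $u_jv$ one at a time, for $j=n-3-\lfloor k/W\rfloor,\dots,k+1$ in decreasing order. Each of these rows has lost exactly one site in each earlier round. After its deletion it has count $\rho(j-1)-k-1$, and so level $j+\lfloor k/W\rfloor$. This level equals the new count of $v$, while the row of the previous front has level higher by one. Hence Lemma \ref{back} applies.

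(b) The front now lies in the row $u=u_{k+1}$. Suppose that $u$ has level $\ell\in[\ell_k,n-3]$ and that the front lies in columns of count $\ell$. Delete sites of $u$ in columns of count $\ell+2$, all at once, so that the level of $u$ becomes $\ell+1$. Lemma \ref{back} applies again. The number of sites we delete is $W$ if $\ell\le n-5$. If $\ell=n-4$, it is the number in $[W,2W-1]$ that makes the count of $u$ exactly $\rho(n-3)$. If $\ell=n-3$, it is $1$. After this last deletion, the front is as required for the next round.

Part (b) needs $W$ columns of each count in $[\ell_k+2,n-3]$, and leaves at least $W$ of each count in $[\ell_k+1,n-3]$. It also uses fewer than $2W$ columns of count $n-2$ and one column of count $n-1$. There are fewer than $n$ rounds, so the supply suffices. Round $k$ adds $2(n-2-\ell_k)$ steps to the spanning time. Since $\ell_k\le1+k(W+1)/W$, summing over $k$ proves the proposition.
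\end{proof}

Taking $W=\lfloor m/(5n)\rfloor$ gives the lower bound in Theorem \ref{sharpUB} for $m\ge5n$. For $m<5n$ that bound is trivial.

\section{Upper bounds}\label{upper}

\subsection{The general bound}

\begin{proof}[Proof of Theorem \ref{generalUB}]
We claim that at most $2b^2$ times $t\in[1,T-1]$ satisfy $\min\{q_{t-1},q_t\}<b$. These times are of three kinds.

First, there are the descents with $q_t<b$. By Lemma \ref{basic}\eqref{desc}, there are at most $b(b+1)/2$ of them, even if we include time $0$.

Second, there are the times with $q_{t-1}<q_t<b$. By Lemma \ref{basic}\eqref{asc}, the ascent $t-1$ then owns a pair in $[0,b-1]\times[1,b-1]$. So there are at most $b(b-1)$ such times.

Third, there are the times with $q_{t-1}<b\le q_t$. Each of them follows a maximal interval of times on which $q<b$, and such an interval starts with a descent. So there are at most $b(b+1)/2$ of them, and the claim follows.

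Now let $1\le t<T$ and $uv\in A_{t+1}\setminus A_t$. Then $(r_{t-1}(u),c_{t-1}(v))\in\z$, so $c_{t-1}(v)<b$ or $r_{t-1}(u)<a$. In the first case $\min\{q_{t-1},q_t\}<b$, by Lemma \ref{basic}\eqref{frozen}. By symmetry, the second case occurs for at most $2a^2$ times. Thus $T-1\le2a^2+2b^2$. For the remaining statements, take $(a,b)$ to be $(s,s)$, $(m,0)$ or $(0,n)$.
\end{proof}

\subsection{The sharp bound}

Assume now that $\z$ has at most $n$ rows, and put $E=\lceil\sqrt n\rceil$. A column with count at least $n$ is covered one step later. With Lemma \ref{basic}\eqref{frozen}, this shows that
\begin{equation}\label{top}
q_t\ge n\quad\text{implies}\quad q_{t+1}<n.
\end{equation}
Hence $q_t<n$ at every ascent and at every descent $t\ge1$, and only levels below $n$ are cleared. There are at most $n(n+1)/2+1$ descents. Our task is to bound the number of ascents by $n^2/2+O(n^{3/2})$.

Call a level $d<n$ {\em overfull} at time $t$ if $h_t(d)>d+2E$. Most ascents will be charged to pairs $(d,j)$ with $j\le d+2E$. The others involve an overfull level. To get back below such a level, a row has to gain many columns quickly, and we show that these columns also advance many other rows.

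To measure this progress, let $w_d=\rho(d-1)-\rho(d)$ be the {\em width} of level $d\in[1,n]$, and define $f=f_1+\dots+f_n$, where
\[
f_d(x)=\begin{cases}0,&x<\rho(d),\\ (x-\rho(d))/w_d,&\rho(d)\le x<\rho(d-1),\\ 2,&x\ge\rho(d-1).\end{cases}
\]
Let $S_t$ be a set of $3n$ rows with the largest values of $\min\{r_t(u),\rho(0)\}$, and let
\[
\Psi_t=\sum_{u\in S_t}f(r_t(u))+\sum_{d=0}^{n-1}\min\{h_t(d),3n\}.
\]
Both sums are nondecreasing in $t$, and $0\le\Psi_t\le9n^2$. Call a time $\sigma\ge4$ {\em productive} if $\Psi_{\sigma+2}-\Psi_{\sigma-4}\ge E$. There are at most $54n^2/E=O(n^{3/2})$ productive times.

\begin{lemma}\label{spill}
Let $\sigma\ge4$, $t_0\in\{\sigma-4,\sigma-3\}$ and $W\ge1$. Suppose that each of $W$ columns gains, between times $t_0$ and $\sigma+2$, at least $E$ rows of $S_{t_0}$ whose levels at time $t_0$ are positive and have width at most $W$. Then $\sigma$ is productive.
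\end{lemma}

\begin{proof}
If such a row gains $k\le W$ of these columns, its value of $f$ increases by at least $k/W$. This remains true if the row leaves its level, because $f$ then increases by at least $1$. The numbers $k$ add up to at least $EW$.
\end{proof}

\begin{lemma}\label{flood}
Let $\sigma\ge4$ be a descent with entering row $u$, and let $t_0\in\{\sigma-4,\sigma-3\}$. Suppose that $h_{t_0}(d)\ge3n$ and $u\notin H_{t_0+1}(d)$. Suppose also that every column gained by $u$ between times $t_0+1$ and $\sigma$ has count at least $d$ at time $\sigma+1$. Then $\sigma$ is productive.
\end{lemma}

\begin{proof}
Let $d'=q_\sigma$. By Lemma \ref{basic}\eqref{desc}, $h_{t_0}(d')<n$. So $d'<d$ and $W=\rho(d')-\rho(d)\ge1$. At time $t_0$, at least $2n$ rows of $S_{t_0}$ have level in $(d',d]$, and these levels have width at most $W$. The row $u$ gains more than $W$ columns between times $t_0+1$ and $\sigma$. None of them is covered at time $t_0+1$, so each has count below $n$ at time $t_0$. Each is joined to all of $S_{t_0}\subseteq H_{t_0}(d)$ at time $\sigma+2$. Lemma \ref{spill} applies, since $n\ge E$.
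\end{proof}

Call a time {\em long} if it clears at least $E$ levels.

\begin{lemma}\label{long}
There are $O(n^{3/2})$ long times.
\end{lemma}

\begin{proof}
Suppose that $t$ is long and $h_t(d)<3n$ for each level $d$ that it clears. Then $t$ owns at least $E$ pairs in $[0,n)\times[0,3n)$, so there are at most $3n^2/E$ such times. At most $n$ times $t$ have $h_{t-1}(d)<3n\le h_t(d)$ for some $d<n$.

Apart from $O(1)$ times, it remains to consider $2\le t\le T-3$ that clears a level $d$ with $h_{t-1}(d)\ge3n$. Every column active at time $t$ or $t+1$ has count at least $d$ at time $t$, and so at least $3n$ at time $t+1$. By \eqref{top}, $t+2$ is a descent, and $q_{t+2}<d$ by Lemma \ref{basic}\eqref{desc}. By Lemma \ref{basic}\eqref{jump}, its entering row is not in $H_t(d)$. Lemma \ref{flood}, with $t_0=t-1$, shows that $t+2$ is productive.
\end{proof}

\begin{lemma}\label{over}
Let $4\le\sigma<T$ and $g\ge0$, and suppose that level $g+1$ is overfull at time $\sigma-4$. Let $e\in\{g,g+1\}$ and $e_0\in\{g-1,g\}$, with $e_0\ge0$. Assume that
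\[
q_{\sigma-4}\ge e_0,\qquad q_{\sigma-3}\ge g,\qquad q_{\sigma-2},q_{\sigma-1}\ge e>q_\sigma,
\]
and that all levels in $(e_0,g+1]$ have width at most $w_e$. Then $\sigma$ is productive.
\end{lemma}

\begin{proof}
The entering row $u$ at $\sigma$ lies in $H_\sigma(e-1)$, but not in $H_{\sigma-2}(e)$. So the set $X$ of columns that it gains between times $\sigma-2$ and $\sigma$ has more than $w_e$ elements. Let $d=g+1+E$. We note the following fact.
\begin{quote}
$(*)$ A column active at one of the times $\sigma-3,\sigma-2,\sigma-1$ has count at least $g+1$ at time $\sigma$. At time $\sigma+1$ it is therefore joined to all of $H_\sigma(g+1)$, and its count exceeds $d$.
\end{quote}

Assume first that $c_{\sigma-3}(v)<d$ for all $v\in X$. The set $S_{\sigma-4}\cap H_{\sigma-4}(g+1)$ has more than $g+1+2E$ rows. By $(*)$, each $v\in X$ gains at least $E$ of them between times $\sigma-3$ and $\sigma+1$. By Lemma \ref{basic}\eqref{join} and \eqref{frozen}, $v$ is already joined to all of $H_{\sigma-4}(e_0)$ at time $\sigma-3$. So these gained rows have levels in $(e_0,g+1]$ at time $\sigma-4$. Apply Lemma \ref{spill} with $t_0=\sigma-4$ and $W=w_e+1$.

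Otherwise, some $v\in X$ has $c_{\sigma-3}(v)\ge d$. Since $uv\notin A_{\sigma-2}$, we get $u\notin H_{\sigma-3}(d)$, and in particular $d<n$. If $h_{\sigma-4}(d)<3n$, then between times $\sigma-4$ and $\sigma$ the row $u$ increases the terms $g+1,\dots,d$ of the second sum in $\Psi$, so $\sigma$ is productive. If $h_{\sigma-4}(d)\ge3n$, use $(*)$ and Lemma \ref{flood} with $t_0=\sigma-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpUB}]
Only the upper bound remains. Every $t\in[1,T-1]$ is a descent or follows an ascent, so it suffices to show that there are at most $n^2/2+O(n^{3/2})$ ascents.

Call an ascent $t\in[4,T-3]$ {\em typical} if neither $t$ nor $t+1$ is long, $t+2$ is not productive, and the same levels are overfull at times $t-2$, $t-1$ and $t$. All but $O(n^{3/2})$ ascents are typical. Call a pair $(d,j)$ {\em good} if $d<n$ and $j\le d+2E$. There are $n^2/2+O(n^{3/2})$ good pairs. We charge typical ascents to distinct good pairs, with some exceptions that we count at the end.

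Let $t$ be a typical ascent. If $q_t$ is not overfull, charge $t$ to the pair $(q_t,h_t(q_t))$, which it owns. If $q_t$ is overfull, then $t$ is not a descent, by Lemma \ref{basic}\eqref{desc}. So $g=q_{t-1}<q_t$, and $t$ clears all levels in $(g,q_t]$. If one of them is not overfull, charge $t$ to the good pair that it owns at that level.

Assume from now on that all levels in $(g,q_t]$ are overfull. Then $q_{t+1}>q_t+2E$, by Lemma \ref{basic}\eqref{asc}. As $t+1$ is not long, $q_{t+2}<q_t+E$, and so $t+2$ is a descent. Every $d\in(g,q_t+E]$ has $h_t(d)>d$, so Lemma \ref{basic}\eqref{desc} forces
\[
q_{t+2}\le g.
\]
Moreover, neither $g$ nor $g-1$ is overfull. Otherwise we would have $q_t\ge h_{t-1}(g)\ge g+2E$, and $t$ would be long. There are now three cases.

{\em Case 1: $q_{t-2}<g-1$.} Then $t-1$ owns good pairs at both levels $g-1$ and $g$. If $t-1$ is charged at all, it is charged to the pair at level $g$. Charge $t$ to the pair at level $g-1$.

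{\em Case 2: $q_{t-2}\ge g$, or else $q_{t-2}=g-1$ and $w_g\le w_{g+1}$.} Apply Lemma \ref{over} with $e=g+1$, and with $e_0=g$ or $e_0=g-1$, respectively. It shows that $t+2$ is productive, so this case does not occur.

{\em Case 3: $q_{t-2}=g-1$ and $w_g>w_{g+1}$.} If $q_{t+2}<g$, then Lemma \ref{over} with $e=g$ and $e_0=g-1$ again makes $t+2$ productive. Hence $q_{t+2}=g$, and $h_{t+1}(g)\le g$. We call $t$ an {\em exception at level $g$}.

No good pair has been charged twice, so it remains to show that there are $O(n^{3/2})$ exceptions. Discard the last exception at each level. Let $t$ be a remaining exception at level $g$, and let $t'$ be the next one at that level. Let $\sigma$ be the first time after $t$ with $q_\sigma<g$. Then $t+3\le\sigma\le t'-2$, and so
\[
h_\sigma(g)\le h_{t'+1}(g)\le g.
\]
By Lemma \ref{over} with $e=g$ and $e_0=g-1$, the time $\sigma$ is productive.

Suppose that $k$ exceptions give the same $\sigma$. Since $\sigma\le t'-2$, their levels are distinct, say $g_1<\dots<g_k$. They satisfy
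\[
g_{i+1}\ge h_\sigma(g_{i+1})\ge h_\sigma(g_i+1)>g_i+2E.
\]
The entering row at $\sigma$ lies in $H_\sigma(g_1)$ but not in $H_{\sigma-2}(g_k)$, and $h_\sigma(g_k)<n$. The second sum in $\Psi$ therefore gives $\Psi_\sigma-\Psi_{\sigma-2}\ge g_k-g_1\ge E(k-1)$. So the numbers $k-1$ add up to at most $18n^2/E$ over all $\sigma$. As there are $O(n^{3/2})$ productive times, the proof is complete.
\end{proof}

\section{Lower bounds}\label{lower}

Call $(a,b)$ a {\em corner} of $\z$ if $(a-1,b-1)\in\z$, while $(a,b-1)\notin\z$ and $(a-1,b)\notin\z$. Its {\em depth} $\beta$ is the number of rows of $\z$ of length $a$. These are the rows $b-\beta,\dots,b-1$, so $(a,b-\beta)\notin\z$.

A row of count $a$ can push a column from count $b-1$ to count $b$, and that column can then push another row from count $a-1$ to count $a$. The next proposition links such chains at several corners into one spanning set.

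\begin{proposition}\label{relay}
Suppose that $\z$ has at most $n$ rows. Let $(a_i,b_i)$, $1\le i\le p$, be corners with $a_1<\dots<a_p$ and depths $\beta_i$. Let $N_1,\dots,N_p$ be positive integers with sum $N$, and let $x_1=a_1+1,x_2,\dots,x_p$ be integers. Assume that
\begin{enumerate}
\item\label{c1} $2b_p>n+N$;
\item\label{c2} $x_p>N_p$, and $x_{i+1}\le\min\{x_i-N_i,\,a_{i+1}-a_i\}$ for $i<p$;
\item\label{c3} for each $i$, either $N_i\le\beta_i$, or $i<p$ and $x_{i+1}=a_{i+1}-a_i$.
\end{enumerate}
Then $\mu(\z)\ge N$.
\end{proposition}

\begin{proof}
Split $\{1,\dots,N\}$ into consecutive intervals $J_1,\dots,J_p$ with $|J_i|=N_i$. Choose disjoint sets of columns $P_i$ and $Q_i$ with
\[
|P_i|=x_i,\qquad|Q_i|=a_{i+1}-a_i-x_{i+1}\quad(i<p),\qquad|Q_p|=\rho(0).
\]
Let $C_i$ be the union of $P_k\cup Q_k$ over $k<i$, so that $|C_i|=a_i+1-x_i$ for $i\le p$. In $P_i$, choose distinct columns $v_j$, $j\in J_i$. For $i<p$, also choose a set $P_i'\subseteq P_i$ of $x_{i+1}$ further columns.

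The initial set $A$ uses rows $u_1,\dots,u_N$ and $n-b_p$ {\em helper} rows.
\begin{itemize}
\item For $j\in J_i$, join $u_j$ to all of $C_i\cup P_i$ except $v_j$ and, if $j>1$, $v_{j-1}$. If $i>1$ and $j=\min J_i$, also omit $P'_{i-1}\cup Q_{i-1}$.
\item Join each helper to all of $C_p\cup P_p$, except $v_N$ and one column of $P_p$ that is not among the $v_j$.
\item Use pendant sites to raise the counts to $b_i-1$ in $P_i$ and to $b_i-N_i$ in $Q_i$.
\end{itemize}
The last step is possible by \eqref{c1}: there are $N+n-b_p<b_i$ rows $u_j$ and helpers in all, and $N_i$ of them are not joined to $Q_i$. In $A$, the row $u_1$ has count $a_1$, the row $u_{j+1}$ has count $a_i-1$ when $j\in J_i$, and the helpers have count $a_p-1$.

{\em The set $A$ spans.} We show by induction that $u_j$ reaches count $a_i$ for $j\in J_i$. Once it does, it gains $v_j$. If $j<N$, then $v_j$ gains $u_{j+1}$, which reaches count $a_i$. If $j+1\in J_{i+1}$, then $u_{j+1}$ also gains $P_i'$ and, by \eqref{c3}, $Q_i$. It thus reaches count $a_{i+1}$, which completes the induction. Finally, the $\rho(0)$ columns of $Q_p$ gain all rows $u_j$ with $j\in J_p$, and reach count $b_p$. They then gain the helpers, reach count $n$, and become covered. After that, every row becomes covered.

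{\em The set $A$ is slow.} For $j\in J_i$, obtain $B_j$ from $A$ as follows. Cover the columns of $C_i$ and the columns $v_k$ with $k<j$. For each $k\in J_i$ with $k<j$, join $u_k$ to all of $Q_i$ if $i<p$, and cover $u_k$ if $i=p$. Then $A=B_1\subseteq\dots\subseteq B_N$ and $u_Nv_N\notin B_N$. It suffices to prove that $\T(B_j)\subseteq B_{j+1}$ for $j<N$.

Fix $j\in J_i$ with $j<N$. For each $i'\in[i,p]$, the uncovered columns of $B_j$ outside $C_{i'}$ have count below $b_{i'}$. So a row with count below $a_{i'}$ gains no column outside $C_{i'}$ in the next step. We check the rows in three groups.

If $k>j$ and $k-1\in J_{i'}$, then $u_k$ still has count $a_{i'}-1$ and is joined to all of $C_{i'}$. Hence it gains nothing. The same holds for the helpers, with $i'=p$.

Next, let $k\in J_i$ and $k\le j$. If $i=p$, then $u_k$ is covered in $B_{j+1}$. If $i<p$, then the count of $u_k$ is at most $|C_{i+1}|<a_{i+1}$, since $x_{i+1}\ge2$. So $u_k$ can gain only columns of $C_{i+1}$, and it is joined to all of these in $B_{j+1}$.

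Any other row has at most one site outside the covered columns, so its count is at most $|C_i|+(j-\min J_i)+1$. By \eqref{c2} and $j<N$, we have $j-\min J_i+1\le x_i-2$. The count is therefore below $a_i$, and the row gains nothing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generalLB}]
Let $N=\lfloor s/9\rfloor$; we may assume that $N\ge2$. We first reduce to the case in which, for some $n\ge9N$,
\begin{equation}\label{flat}
\z\text{ has at most $n$ rows}\quad\text{and}\quad\rho(n-2N-1)\ge2N.
\end{equation}
If $\rho(s-2N-1)-\rho(s)\ge2N$, then $\z^{\leftarrow\rho(s)}$ satisfies \eqref{flat} with $n=s$. Otherwise, let $n=\rho(s-2N-1)\ge s$. Then $n-2N-1<\rho(s)$, so column $n-2N-1$ of $\z$ has height greater than $s$. The transpose of $\z^{\downarrow(s-2N-1)}$ thus satisfies \eqref{flat}. Transposition does not change $\mu$, so Lemma \ref{shift} justifies the reduction.

Assume \eqref{flat}, and consider the corners $(a,b)$ with $a=\rho(d)$ for some $d\in[n-4N,n-2N)$. Their depths add up to at least $2N$. Each has $a\ge2N$ and $2b>2n-8N\ge n+N$.

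Suppose that two of these corners satisfy $2\le a_2-a_1\le N$. Then Proposition \ref{relay} applies with $p=2$, $N_1=N-1$, $N_2=1$ and $x_2=a_2-a_1$.

Otherwise, order the corners by their first coordinates. Either the odd-numbered or the even-numbered ones have total depth at least $N$. Within that family, first coordinates differ by at least $2$, and hence by more than $N$. Choose corners from the family, and integers $1\le N_i\le\beta_i$ with sum $N$. Put $x_i=1+N_i+\dots+N_p\le N$ for $i\ge2$. Proposition \ref{relay} applies again, and in both cases $\mu(\z)\ge N$.
\end{proof}

\section{Open questions}\label{open}

\begin{enumerate}
\item What is $\limsup_{s\to\infty}s^{-2}\max\{\mu(\z):s(\z)=s\}$? By Theorems \ref{generalUB} and \ref{threshold}, it lies in $[1,4]$.

\item Does $M(\lfloor\lambda n\rfloor,n)/n^2$ converge for fixed $\lambda\ge1$, and to what? Its limit points lie in $[1/4,1]$, and they approach $1$ as $\lambda\to\infty$.

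\item Is $\mu(\z_\theta)=\theta^2/4+O(\theta)$? An exact formula, as requested in \cite{GPS}, remains unknown.

\item Is $\mu(\z)\ge2s-1$ for every zero-set? Squares show that the constant $2$ could not be increased.
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{BBLN} P.~Balister, B.~Bollob\'as, J.~Lee, B.~Narayanan, {\em Line percolation}, Random Structures Algorithms 52 (2018).

\bibitem{BKPS} J.~Balogh, G.~Kronenberg, A.~Pokrovskiy, T.~Szab\'o, {\em The maximum length of $K_r$-bootstrap percolation}, arXiv:1907.04559.

\bibitem{BP} F.~Benevides, M.~Przykucki, {\em Maximum percolation time in two-dimensional bootstrap percolation}, arXiv:1310.4457.

\bibitem{BPRS} B.~Bollob\'as, M.~Przykucki, O.~Riordan, J.~Sahasrabudhe, {\em On the maximum running time in graph bootstrap percolation}, arXiv:1510.07096.

\bibitem{BC} J.~A.~Bondy, V.~Chv\'atal, {\em A method in graph theory}, Discrete Math. 15 (1976), 111--135.

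\bibitem{FMS} D.~Fabian, P.~Morris, T.~Szab\'o, {\em Graph bootstrap percolation -- a discovery of slowness}, arXiv:2602.12736.

\bibitem{GPS} J.~Gravner, J.~E.~Paguyo, E.~Slivken, {\em Maximal spanning time for neighborhood growth on the Hamming plane}, arXiv:1708.01855.

\bibitem{GSS} J.~Gravner, D.~Sivakoff, E.~Slivken, {\em Neighborhood growth dynamics on the Hamming plane}, Electron. J. Combin. 24 (2017), P4.29.

\bibitem{Har} I.~Hartarsky, {\em Maximal bootstrap percolation time on the hypercube via generalised snake-in-the-box}, arXiv:1707.09214.

\bibitem{Mat} K.~Matzke, {\em The saturation time of graph bootstrap percolation}, arXiv:1510.06156.

\bibitem{Prz} M.~Przykucki, {\em Maximal percolation time in hypercubes under 2-bootstrap percolation}, Electron. J. Combin. 19 (2012).

\bibitem{Zhu} F.~Zhu, {\em Maximum percolation time on the $q$-ary hypercube}, arXiv:2503.00990.

\end{thebibliography}

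\end{document}
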